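# Kauffman states and Conway mutation: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zibrowius proved symmetry relations for the Kauffman state sums $\nabla^s_T$ of 4-ended tangles, and deduced that Conway mutation preserves the multivariable Alexander polynomial. We give a short proof of these relations which works on one arbitrary diagram. It uses Euler's formula, a quadratic identity at a single crossing and the multiplicativity of determinants. It needs no Reidemeister moves, no skein axioms and no prior knowledge of the Alexander polynomial.

## Introduction

Let $T$ be an oriented 4-ended tangle, drawn in a disc. Its ends cut the boundary circle into four arcs, which we call $a$ (left), $b$ (bottom), $c$ (right) and $d$ (top). To each arc $s$, Zibrowius [Z1] assigns a Laurent polynomial $\nabla^s_T$, defined as a sum over Kauffman states. Its variables are the *colours* of the components of $T$. The subject of this paper is the main result of [Z1] on these polynomials: their symmetry relations and the resulting mutation invariance.

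### Symmetry relations and mutation

After rotating the disc, we may assume that $T$ has one of two types.

* **Type 1:** the incoming ends are at the bottom left and the top right.
* **Type 2:** the incoming ends are at the bottom left and the bottom right.

We write $\mathrm r(T)$ for $T$ with all orientations reversed.

**Theorem 0.1** (3.3). *Let $T$ be any oriented 4-ended tangle diagram whose two open strands have the same colour. The closed components may have arbitrary colours. For both types,*
$$\nabla^a_T=\nabla^c_{\mathrm r(T)}=\nabla^c_T\qquad\text{and}\qquad\nabla^d_T=\nabla^b_{\mathrm r(T)}.$$
*For type 1, also $\nabla^b_{\mathrm r(T)}=\nabla^b_T$.*

A **mutation** of an oriented link or tangle turns a 4-ended subtangle $R$ through $\pi$ about the horizontal axis, the vertical axis or the axis perpendicular to the page. If the orientations at the ends no longer match, all components of $R$ are then reversed.

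**Corollary 0.2** (3.5 and 4.2). *Suppose the two open strands of $R$ have the same colour. Then mutation preserves all the polynomials $\nabla^s$ of a tangle with any number of ends. It also preserves the multivariable Alexander polynomial of a link, even in its normalised form, the Conway potential function.*

These are theorem 0.2 and corollaries 0.4 and 3.5 of [Z1]. Zibrowius also shows that the state sums do not depend on the diagram. We neither use nor reprove this for general tangles: our identities hold for every diagram, so they hold for his invariants. We do not treat the Heegaard Floer theory in the second half of [Z1].

### The method

The proof in [Z1] closes $T$ up to a link and applies Hartley's symmetry theorem for the Conway potential function [H]. To do so, it establishes invariance under Reidemeister moves and checks Jiang's axioms [J] for the state sum. Both steps use computer calculations.

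We replace all of this by a direct proof that reversing a 2-ended diagram does not change its state sum (theorem 2.1). The two state sums are determinants of matrices $A$ and $B$. A local identity gives $A^{\mathsf T}\Lambda A=B^{\mathsf T}\Lambda B$ for an invertible diagonal matrix $\Lambda$. Since $A+B$ turns out to be invertible, $\det A=\det B$. Theorem 0.1 then follows by attaching one crossing to $T$, first on the right and then on the left.

Sections 1–3 are self-contained. Section 4 uses classical facts about the Conway potential function, solely to translate the result into a statement about that function.

### Related work

The states and the one-variable state sum are due to Kauffman [Kau]. The labels used here are those of [Z1], and so is the device of attaching a crossing to change the type. For mutation invariance in one variable, see [LM]. Gilmer and Litherland [GL] proved Kauffman's duality conjecture, a relative of theorem 2.1 for uncoloured diagrams.

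Lemma 2.2 is Kasteleyn's sign argument for planar matchings [Kast]; see [CDR] for this view of Kauffman states. The determinantal form of the multivariable state sum appears in [Z2, section I.4] and [CFL].

The closest precursor of our argument is the work on Kashaev's symmetric matrix [Kash]. Cimasoni and Ferretti [CF] factored it as $K^{\mathsf T}\Lambda K$, with $K$ Kauffman's matrix, and Cimasoni, Ferretti and Liu [CFL] extended the theory to several colours. Lemma 2.3 is in substance the symmetry of that matrix, and we do not claim it as new. On its own, it only controls the *square* of the state sum. What we add is the determination of the sign, and the deduction of all the 4-ended relations from orientation reversal alone.

## 1 The state sums $\nabla^s_D$

Let $D$ be an oriented tangle diagram in a disc, with $2n\ge2$ ends and $m$ crossings. Each component is coloured by a variable, and colours may repeat. A region of $D$ is **open** if it meets the boundary circle, and **closed** otherwise.

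**Definition 1.1.** A **site** $s$ is a set of $n-1$ of the $2n$ boundary arcs. Put a star on each of the other $n+1$ arcs. A **state** for $s$ places a marker in one of the four corners of each crossing, in such a way that each region contains exactly one marker or star in total.

This is a rewording of [Z1, definition 1.4], including the case where a region meets several arcs. For $n=2$, a site is a single arc. For $n=1$, the only site is empty and we omit it from the notation.

**Observation 1.2.** Suppose the union of $D$ and the boundary circle has $\kappa$ connected components. By Euler's formula, $D$ has $m+n+\kappa$ regions. Call $D$ **split** if $\kappa>1$. There are $m+n+1$ markers and stars, so a split diagram has no states. In a non-split diagram, all regions are discs.

The count also shows that at least $m$ regions are unstarred, with equality only if the stars lie in distinct regions. Hence a placement of markers is a state as soon as every unstarred region contains exactly one marker.

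**Definition 1.3.** View a crossing with both strands pointing upwards, and call its corners $N,W,S,E$. Thus $N$ lies between the outgoing edges and $S$ between the incoming ones. Let $p$ be the colour of the strand entering at the bottom left, $q$ the colour of the other strand, and $\varepsilon=\pm1$ the sign of the crossing. The corners have the following **weights**.

| $N$ | $W$ | $S$ | $E$ |
|:-:|:-:|:-:|:-:|
| $(pq)^{\varepsilon/2}$ | $(p/q)^{\varepsilon/2}$ | $(pq)^{-\varepsilon/2}$ | $(p/q)^{-\varepsilon/2}$ |

The **label** of a corner is its weight, with a minus sign at $S$. For a state $x$, let $w(x)$ be the product of the weights of its markers. Let $S(x)$ and $N(x)$ be the numbers of its markers in corners $S$ and $N$. Summing over the states for $s$, we set
$$\nabla^s_D=\sum_x(-1)^{S(x)}w(x).$$

**Observation 1.4.** Reversing all orientations exchanges $N$ with $S$ and $W$ with $E$, and preserves $p$, $q$ and $\varepsilon$. Hence
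$$\nabla^s_{\mathrm r(D)}=\sum_x(-1)^{N(x)}w(x)^{-1},$$
where $N$ and $w$ are computed in $D$.

*Turning $D$ over* means reflecting the disc and exchanging over- and under-strands. This preserves $\varepsilon$, and exchanges $p$ with $q$ and $W$ with $E$. Every corner therefore keeps its label, and the state sums are unchanged if the sites move with the diagram.

## 2 Orientation reversal for 2-ended diagrams

**Theorem 2.1.** *Every 2-ended diagram $D$ satisfies $\nabla_{\mathrm r(D)}=\nabla_D$.*

If there are no states, both sides vanish. So fix a state $x_0$. Then $D$ is non-split and has $m$ closed regions. Number the crossings and the closed regions so that the marker of $x_0$ at crossing $v$ lies in region $v$. Each state $x$ now defines a permutation $\pi_x$ of $\{1,\dots,m\}$.

**Lemma 2.2.** *For every state $x$,*
$$\operatorname{sgn}\pi_x=(-1)^{S(x)-S(x_0)}=(-1)^{N(x)-N(x_0)}.$$

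*Proof.* In each closed region where $x$ and $x_0$ mark different corners, join those corners by an arc. The arcs form disjoint simple closed curves, which meet $D$ only at crossings. A curve $\gamma$ through $k$ crossings corresponds to a $k$-cycle of $\pi_x$, and all remaining crossings are fixed by $\pi_x$. It suffices to show that the numbers of $S$-corners and of $N$-corners used by $\gamma$ are both congruent to $k-1$ modulo 2.

The state $x_0$ matches the crossings strictly inside $\gamma$ with the regions entirely inside $\gamma$. Say there are $j$ of each, and let $e$ be the number of edges of $D$ inside $\gamma$. The disc bounded by $\gamma$ is divided into $j+k$ vertices, $e+k$ edges and $j+k$ faces. Euler's formula gives
$$e=2j+k-1.$$

Now count these $e$ edges by their heads. A crossing strictly inside $\gamma$ contributes 2. A crossing on $\gamma$ contributes an odd number precisely when $\gamma$ separates its two incoming edges, that is, when $\gamma$ uses its corner $S$. This proves the claim for $S$. Counting tails proves it for $N$. ∎

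Let $K$ be the $m\times m$ matrix whose $(v,j)$-entry is the sum of the weights of the corners of crossing $v$ in region $j$. Define $\bar K$ in the same way from the inverse weights. Expanding the determinants and applying lemma 2.2, we obtain
$$\nabla_D=(-1)^{S(x_0)}\det K,\qquad \nabla_{\mathrm r(D)}=(-1)^{N(x_0)}\det\bar K.\tag{1}$$

Write $[z]=z-z^{-1}$. Let $\Lambda$ be the diagonal matrix with entry $\varepsilon/([p][q])$ at each crossing. It is invertible over the field of rational functions in the square roots of the colours.

**Lemma 2.3.** $K^{\mathsf T}\Lambda K=\bar K^{\mathsf T}\Lambda\bar K$.

*Proof.* Both matrices are symmetric, so we may compare their quadratic forms. Let $f$ be a vector indexed by the closed regions, extended by zero to the open ones. Fix a crossing $v$. Let $f_N,f_W,f_S,f_E$ be the values of $f$ at its corners, and put $\ell=(Kf)_v$ and $\bar\ell=(\bar Kf)_v$. Expanding the squares gives
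$$\begin{aligned}\varepsilon(\ell^2-\bar\ell^2)={}&[pq](f_N^2-f_S^2)+[p/q](f_W^2-f_E^2)\\&+2[p](f_Nf_W-f_Sf_E)+2[q](f_Nf_E-f_Sf_W).\end{aligned}$$
To an edge of colour $t$, with values $g$ and $h$ on its two sides, assign
$$Q_t(g,h)=\frac{(t+t^{-1})(g^2+h^2)+4gh}{2[t]}.$$
The identities $2[pq^{\pm1}]=[p](q+q^{-1})\pm(p+p^{-1})[q]$ turn the expansion into
$$\frac{\varepsilon(\ell^2-\bar\ell^2)}{[p][q]}=Q_q(f_N,f_W)+Q_p(f_N,f_E)-Q_p(f_S,f_W)-Q_q(f_S,f_E).$$
The right-hand side is the sum of $Q$ over the outgoing edges at $v$, minus the sum over the incoming edges.

Add these equations over all crossings. An edge with both ends at crossings occurs once with each sign. The two edges ending on the boundary contribute zero, since they have open regions on both sides. So the total vanishes. ∎

*Proof of theorem 2.1.* Obtain $A$ from $K$ by negating the rows of the crossings where $x_0$ marks $S$. Obtain $B$ from $\bar K$ by negating the rows where $x_0$ marks $N$. By (1), we must show that $\det A=\det B$.

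Negating rows does not affect lemma 2.3, so $A^{\mathsf T}\Lambda A=B^{\mathsf T}\Lambda B$. Adding $B^{\mathsf T}\Lambda A$ to both sides gives
$$(A+B)^{\mathsf T}\Lambda A=B^{\mathsf T}\Lambda(A+B).$$
Taking determinants, we see that it suffices to prove $\det(A+B)\ne0$.

Set the square root of every colour equal to $e^{\pi i/4}$. The weights at $(N,W,S,E)$ become $(\varepsilon i,1,-\varepsilon i,1)$. Up to a non-zero factor, a row of $A+B$ is then given by the weights

* $(0,1,0,1)$, if $x_0$ marks $W$ or $E$ at that crossing;
* $(1,0,-1,0)$, if $x_0$ marks $N$ or $S$.

So the determinant is a non-zero multiple of $\sum_x\operatorname{sgn}(\pi_x)(-1)^{S(x)}$. Here $x$ runs over the states whose marker at each crossing is equal or opposite to that of $x_0$. By lemma 2.2, all terms of this sum are equal. There is at least one term, namely $x=x_0$. Hence $\det(A+B)\neq0$. ∎

## 3 4-ended tangles and mutation

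Let $T$ be a 4-ended diagram whose open strands both have colour $t$. Call a boundary arc **neutral** if it runs between an incoming and an outgoing end. All four arcs are neutral for type 1, and $a$ and $c$ are neutral for type 2.

**Lemma 3.1.** *If $s$ is neutral, then $\nabla^s_{\mathrm r(T)}=\nabla^s_T$.*

*Proof.* Join the two ends of $s$ by a strand running alongside $s$ outside the disc, and enlarge the disc. The closed regions of the resulting 2-ended diagram $D$ correspond to the unstarred regions of $T$. By observation 1.2, we have $\nabla_D=\nabla^s_T$, and likewise $\nabla_{\mathrm r(D)}=\nabla^s_{\mathrm r(T)}$. Now apply theorem 2.1. ∎

**Lemma 3.2.** *Suppose $c$ is neutral, and form $T'$ by attaching a crossing to the two right-hand ends of $T$. Let $\lambda_b$ and $\lambda_d$ be the labels of its bottom and top corners. Then*
$$\nabla^a_{T'}=\nabla^a_T,\qquad\nabla^c_{T'}=\nabla^c_T,\qquad\nabla^b_{T'}=\nabla^b_T+\lambda_b\nabla^c_T,\qquad\nabla^d_{T'}=\nabla^d_T+\lambda_d\nabla^c_T.$$
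*The same holds for a crossing attached on the left, with $a$ and $c$ exchanged.*

*Proof.* The new crossing points up or down and has only one colour, so its left and right corners have label 1. A marker in its bottom, left or top corner acts on $T$ as a star on $b$, $c$ or $d$, respectively.

For site $c$, the new marker must be on the right, and for site $a$, it must be on the left. For site $b$, it is on the left or at the bottom. For site $d$, it is on the left or at the top. These possibilities give the listed terms. ∎

**Theorem 3.3.** *For both types,*
$$\nabla^a_T=\nabla^c_T=\nabla^a_{\mathrm r(T)}=\nabla^c_{\mathrm r(T)},\qquad\nabla^d_T=\nabla^b_{\mathrm r(T)},\qquad\nabla^b_T=\nabla^d_{\mathrm r(T)}.$$
*For type 1, also $\nabla^b_T=\nabla^d_T$.*

*Proof.* **Step 1: the sites $a$ and $c$ for type 2.** Let $T$ have type 2. Attach a negative crossing on the right to obtain a diagram $T'$ of type 1. The new crossing points downwards, so $\lambda_d=-t$ and $\lambda_b=t^{-1}$. In $\mathrm r(T')$, these two labels are exchanged. Since $\nabla^c_{\mathrm r(T)}=\nabla^c_T$ by lemma 3.1, lemma 3.2 gives
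$$\begin{aligned}\nabla^d_{T'}&=\nabla^d_T-t\,\nabla^c_T,&\qquad\nabla^d_{\mathrm r(T')}&=\nabla^d_{\mathrm r(T)}+t^{-1}\nabla^c_T,\\ \nabla^b_{T'}&=\nabla^b_T+t^{-1}\nabla^c_T,&\nabla^b_{\mathrm r(T')}&=\nabla^b_{\mathrm r(T)}-t\,\nabla^c_T.\end{aligned}\tag{2}$$
The arc $d$ is neutral in $T'$, so the two expressions in the first row agree. Thus
$$\nabla^d_T-\nabla^d_{\mathrm r(T)}=(t+t^{-1})\nabla^c_T.$$
Attaching the negative crossing on the left instead gives, in the same way,
$$\nabla^d_T-\nabla^d_{\mathrm r(T)}=(t+t^{-1})\nabla^a_T.$$
Therefore $\nabla^a_T=\nabla^c_T$. By lemma 3.1, both values are unchanged by reversal.

**Step 2: type 1.** Let $T$ have type 1. Attaching a crossing on the right produces a diagram of type 2, so $\nabla^a_T=\nabla^c_T$ by lemma 3.2 and step 1. A quarter turn of $\mathrm r(T)$ also has type 1, so $\nabla^b_{\mathrm r(T)}=\nabla^d_{\mathrm r(T)}$. As all arcs are neutral, lemma 3.1 gives the remaining identities for type 1.

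**Step 3: the sites $b$ and $d$ for type 2.** Return to step 1. By step 2 applied to $T'$, all four expressions in (2) are equal. Comparing diagonally opposite ones gives $\nabla^d_T=\nabla^b_{\mathrm r(T)}$ and $\nabla^b_T=\nabla^d_{\mathrm r(T)}$. ∎

To pass to mutation, we need to know how a 4-ended piece enters a state sum.

**Lemma 3.4.** *Let a disc $U$ in the interior of a diagram $D$ cut out a 4-ended diagram $R$, with arbitrary colours. For every site $s$ of $D$,*
$$\nabla^s_D=\sum_{e\in\{a,b,c,d\}}C_e\nabla^e_R.$$
*The coefficients $C_e$ depend only on $s$, on the diagram outside $U$, and on which arcs of $\partial U$ lie in a common region of $R$.*

*Proof.* If $R$ is split, so is $D$, and both sides vanish. Otherwise $R$ has $k+3$ regions, where $k$ is its number of crossings. A state of $D$ restricts to a placement $x$ of markers in $R$ with exactly one marker in each closed region of $R$. By the chequerboard colouring and planarity, there are only two cases.

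* The four arcs lie in distinct regions. Then there are $k-1$ closed regions, so exactly one marker of $x$ lies in an open region. Thus $x$ is a state of $R$ for exactly one site $e$.
* Exactly two arcs, which are opposite, lie in a common region. Then there are $k$ closed regions, which contain all the markers. Fix one of the two arcs as $e$. The placements $x$ are exactly the states of $R$ for $e$, and we set the other three coefficients to zero.

In either case, the placements of markers outside $U$ that complete $x$ to a state of $D$ depend only on $e$ and the stated data. Let $C_e$ be the sum of their products of labels. ∎

**Corollary 3.5.** *Let $D'$ be obtained from a tangle diagram $D$ by mutating a subdiagram $R$ whose open strands have the same colour. Then $\nabla^s_{D'}=\nabla^s_D$ for every site $s$.*

*Proof.* Let $\rho$ be the half-turn and $R'$ the mutated piece, so that $R'$ is $\rho(R)$ or $\mathrm r(\rho(R))$. The map $\rho$ preserves each of the pairs $\{a,c\}$ and $\{b,d\}$. Hence $R$ and $R'$ have the same coefficients in lemma 3.4, and it suffices to show that $\nabla^e_{R'}=\nabla^e_R$ for each arc $e$.

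By observation 1.4, $\nabla^e_{R'}$ equals $\nabla^{\rho(e)}_{\mathrm r(R)}$ if orientations are reversed, and $\nabla^{\rho(e)}_R$ if they are not. If $e$ is neutral, both equal $\nabla^e_R$ by theorem 3.3.

Otherwise $R$ has type 2 and $e\in\{b,d\}$. If $\rho$ fixes $b$ and $d$, no reversal occurs and there is nothing to prove. If $\rho$ exchanges them, a reversal occurs, and theorem 3.3 gives $\nabla^{\rho(e)}_{\mathrm r(R)}=\nabla^e_R$. ∎

Any mutation of a tangle or link can be drawn in this way, by shrinking the mutating ball and moving the other strands away from its projection.

## 4 The Conway potential function

It remains to read corollary 3.5 as a statement about links. Let $L$ be an oriented link with colours $t_1,\dots,t_\mu$, and write $\doteq$ for equality up to a signed monomial. The Conway potential function $\nabla_L$ normalises the Alexander polynomial: $\nabla_L\doteq\Delta_L(t_1^2,\dots,t_\mu^2)$ for $\mu>1$, and $\nabla_L\doteq\Delta_L(t_1^2)/[t_1]$ for $\mu=1$. It vanishes for split links. We use the following classical facts.

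1. **Fox's formula** [F]. Take a presentation of the link group of deficiency one, and let $\varphi$ send the $j$th meridian to $t_j^2$. Apply $\varphi$ to the Fox Jacobian and delete the column of a generator $g$. The determinant is $\doteq(\varphi(g)-1)\nabla_L$.
2. **Normalisation** [H]. We have $\nabla_L(t_1^{-1},\dots,t_\mu^{-1})=(-1)^\mu\nabla_L(t_1,\dots,t_\mu)$.
3. **Conway's twist relation** [H, C]. Let $L_{++}$ and $L_{--}$ arise from $L$ by inserting a positive and a negative full twist in two parallel, equally oriented strands coloured $p$ and $q$. Then $\nabla_{L_{++}}+\nabla_{L_{--}}=(pq+p^{-1}q^{-1})\nabla_L$.
4. **Kauffman's one-variable formula** [Kau]. If all colours equal $t$, the state sum of a 2-ended diagram with closure $L$ is the Conway polynomial $[t]\,\nabla_L(t,\dots,t)$.

The next statement is the second half of [Z1, theorem 0.1]. Mutation invariance of $\Delta_L$, which is only defined up to units, needs only step 1 of its proof.

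**Proposition 4.1.** *If $D$ is a 2-ended diagram with closure $L$ and open strand coloured $t_1$, then $\nabla_D=[t_1]\nabla_L$.*

*Proof.* If $D$ is split, both sides vanish, so assume it is not. Then $\nabla_D=\pm\det K$. This follows from (1) if there is a state, and both sides are zero otherwise.

**Step 1: equality up to a unit.** Use the Dehn presentation of the link group. It has one generator for each region, with one of the two open regions set equal to 1. If $g$ and $h$ are the regions to the left and right of an edge coloured $t$, then $\varphi(gh^{-1})=t^{-2}$.

At a crossing, let $o$ and $u$ be the colours of the over- and under-strand. Name the corners $g_1,h_1,g_2,h_2$, with the $g_j$ to the left of the over-strand and index 1 to the left of the under-strand. The relation is $g_1h_1^{-1}=g_2h_2^{-1}$, and its row in the Jacobian is
$$(1,\,-o^{-2},\,-1,\,o^{-2}).$$
Using winding numbers, assign a signed monomial to each region so that crossing an edge coloured $t$ from left to right multiplies it by $-t$. Multiply each column by its monomial. Up to a signed monomial, the row becomes $(1,o^{-1},u,u/o)$. For either sign of the crossing, these are the weights of definition 1.3 divided by $(o/u)^{1/2}$.

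Now delete the column of the other open region. Fact 1 gives $\nabla_D\doteq[t_1]\nabla_L$.

**Step 2: equality up to sign.** Inverting all colours turns $K$ into $\bar K$. By (1) and theorem 2.1, it changes $\nabla_D$ by at most a sign. By fact 2, the same is true of $[t_1]\nabla_L$. So either both vanish or the monomial in step 1 is trivial. Hence $\nabla_D=\pm[t_1]\nabla_L$.

**Step 3: the sign.** We may assume that $D$ has a state. For a tuple $\mathbf k=(k_v)$ of odd integers, let $D_{\mathbf k}$ be obtained by replacing each crossing $v$ by $k_v$ signed half-twists of two upward strands. Let $L_{\mathbf k}$ be its closure. The diagram $D$ is one member of this family.

With $z=(pq)^{1/2}$ and $y=(p/q)^{1/2}$, the state sums of $k$ half-twists are
$$\nabla^d=z^k,\qquad\nabla^b=-z^{-k},\qquad\nabla^a=\frac{y[z^{k+1}]-y^{-1}[z^{k-1}]}{[z^2]},$$
and $\nabla^c$ is $\nabla^a$ with $y$ inverted. Indeed, for site $a$ one marker is at $W$, those below it are at $N$, and those above it are at $S$; summing over its position gives two geometric series.

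By lemma 3.4, $\nabla_{D_{\mathbf k}}$ is therefore a linear combination of $z_v^{k_v}$ and $z_v^{-k_v}$ as a function of each $k_v$. The same holds for $[t_1]\nabla_{L_{\mathbf k}}$ by fact 3. So these two functions of $\mathbf k$ are the values of Laurent polynomials $P$ and $P'$ in $m$ variables, with coefficients in our field of rational functions, at the points $(z_v^{k_v})_v$.

These points form a product of infinite sets, and $P^2=P'^2$ at all of them by step 2. Hence $P=\pm P'$, so the sign is the same for all $\mathbf k$.

Finally, changing a crossing inverts its weights. By linearity in the rows, the determinant $\det(A+B)$ from section 2 is a signed sum of the $\nabla_{D_{\mathbf k}}$ with all $k_v=\pm1$. We showed that it is non-zero at a point where all colours agree. So some $\nabla_{D_{\mathbf k}}$ remains non-zero when all colours are identified, and fact 4 shows that the sign is $+$. ∎

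**Corollary 4.2.** *Mutant links have the same Conway potential function, and hence the same multivariable Alexander polynomial, once the colours of the two open strands of the mutating tangle are identified.*

*Proof.* Regard the two link diagrams as lying on a sphere. Remove a small disc around a point of an edge outside the mutating tangle. This leaves two mutant 2-ended diagrams whose open strands have the same colour. Apply corollary 3.5 and proposition 4.1. ∎
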